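\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\rb}{\bar{\rho}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\tr}{tr}

\title[The zeta function of the Dwork quintic]{A short proof of meromorphic
continuation for the zeta function of the Dwork quintic}
\author{Claude}
\date{Autonomous unpublished manuscript}

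\begin{document}

\begin{abstract}
We give a short proof of Barnet-Lamb's theorem on the meromorphic continuation
of the zeta function of the threefold
$$X_1^5+X_2^5+X_3^5+X_4^5+X_5^5=5tX_1X_2X_3X_4X_5.$$
As in the original proof, four dimensions of the middle cohomology are supplied
by Harris, Shepherd-Barron and Taylor. We cut the other two hundred into
two-dimensional pieces over $\Q(\sqrt5)$, and prove each piece potentially
modular by a congruence with an elliptic curve. One Frobenius polynomial takes
the place of all arguments about monodromy and large image.
\end{abstract}
\maketitle

\section{Introduction}

Harris, Shepherd-Barron and Taylor \cite{hsbt} continued the $L$ function of a
four-dimensional summand of the cohomology of the Dwork quintic $Y_t$, namely the
invariants of a group of diagonal symmetries. The middle cohomology has dimension
$204$, so this leaves most of the zeta function untouched. Barnet-Lamb \cite{bl}
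dealt with the other $200$ dimensions, and concluded that for
$t\in\Q-\Z[1/10]$ the zeta function of $Y_t$ is meromorphic on $\C$ and has the
expected functional equation.

His argument takes place over $\Q(\mu_5)$. It uses Katz's monodromy calculations
\cite{katz}, strong approximation, Larsen's theorem on the images of compatible
systems, Hilbert irreducibility, and both a potential automorphy theorem and a
lifting theorem over CM fields. He notes that part of it can be replaced by an
appeal to \cite{blggt}, and today one could appeal to Patrikis and Taylor
\cite{pt}, who need no irreducibility hypothesis. This shortens the text, but
the study of residual images and the construction of congruences then happen
inside the quoted theorems, in arbitrary rank.

The purpose of this paper is to show that both tasks can be done by hand. An
involution of the coordinates cuts the $200$ dimensions into representations of
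the Galois group of $\Q(\sqrt5)$ which look formally like Tate modules of elliptic
curves (Proposition \ref{pieces}). Two quadratic residue conditions, read off
from a single Frobenius polynomial, give a prime at which such a representation
satisfies the Taylor--Wiles hypothesis (Lemma \ref{prime}). A point on a twisted
modular curve then links it to the curve $y^2=x^3-x$ (Proposition \ref{potmod}).
For this part of the cohomology we quote no potential automorphy theorem and no
result on monodromy or on Galois images. Beyond standard facts about cohomology
and Hilbert modular forms, we use only the weight two lifting theorem for $\GL_2$
and Moret-Bailly's theorem on totally real points. The argument is the same for
every rational $t\ne1$. For the invariant summand we quote \cite{hsbt}, exactly
as \cite{bl} does, and so obtain the theorem for all $t\in\Q-\Z[1/5]$.

Most of the ingredients have a history. The role of $\sqrt5$ was observed by
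Candelas, de la Ossa and Rodriguez-Villegas \cite{cor}, and Goutet \cite{goutet}
decomposed the cohomology under the group that we use. The argument with two
primes and a twisted moduli space, and the use of Brauer's theorem afterwards,
are Taylor's \cite{t1,t2}, following Wiles's $3$--$5$ switch; see \cite{buzzard}
for a survey and \cite{snowden} for a general result in weight two. Testing a
residual image by Frobenius polynomials goes back to Serre \cite{serre}, and
using purity in place of irreducibility is the theme of \cite{pt}. What is
offered here is Lemma \ref{prime}, and the observation that with it these
ingredients suffice.

\section{The quintic and its symmetries}

We take $\Qbar\subset\C$, and put $F=\Q(\sqrt5)\subset\R$. The letter $\iota$
always denotes an isomorphism $\C\to\Qbar_l$, for a varying prime $l$. We write
$\Frob_\fp$ for an arithmetic Frobenius, and give the cyclotomic character
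$\eps_l$ Hodge--Tate number $1$. If $M=(M_\iota)$ is a family of
$\Qbar_l$-representations of the Galois group $G_K$ of a number field, we say that
$L(M,s)$ \emph{is defined} if, for each prime $\fp$ of $K$, the Weil--Deligne
representation $\iota^{-1}\WD(M_\iota|_{G_{K_\fp}})^{\text{F-ss}}$ is the same for
all $\iota$ with $\fp\nmid l$. In that case $L(M,s)$ is the product of the local
factors of these representations, formed as usual with geometric Frobenius.

Fix $t\in\Q$ with $t\neq1$, and let $Y_t\subset\Pj^4$ be the zero locus of
$$f=X_1^5+\dots+X_5^5-5tX_1\cdots X_5.$$
It is smooth over $\Z[1/S]$, where $S$ consists of $5$ and the primes at which
$t^5-1$ is not a unit. Put $H_\iota=H^3(Y_{t,\Qbar},\Qbar_l)$. By the weak
Lefschetz theorem and duality, the only other nonzero cohomology groups are
$H^{2j}=\Qbar_l(-j)$ for $0\le j\le3$. Thus
\begin{equation}\label{zeta}
\zeta(Y_t,s)=\frac{\zeta(s)\zeta(s-1)\zeta(s-2)\zeta(s-3)}{L(H,s)}.
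\end{equation}
(Defining the left side by an integral model instead changes finitely many Euler
factors, each by a rational function of $p^{-s}$.)

Let $A$ be the quotient of $\{(\zeta_i)\in\mu_5^5:\prod\zeta_i=1\}$ by the
diagonal $\mu_5$. The group $\Gamma=A\rtimes S_5$ acts on $Y_t$ over
$\Z[1/S,\mu_5]$ by scaling and permuting coordinates, so $\C[\Gamma]$ acts on
$H_\iota$ through $\iota$. An element $\sigma\in G_\Q$ commutes with $S_5$ on
$H_\iota$, and if it acts on $\mu_5$ by the $k$th power, then
\begin{equation}\label{conj}
\sigma g\sigma^{-1}=g^k\qquad(g\in A).
\end{equation}
Hence $H_\iota=V_\iota\oplus W_\iota$ as a representation of $G_\Q$, where
$V_\iota$ is the space of $A$-invariants and $W_\iota$ is the sum of the other
eigenspaces of $A$. The first summand is covered by the following result.

\begin{theorem}[{\cite[Theorem 4.4 and its proof]{hsbt}}]\label{invariant}
If $t\in\Q-\Z[1/5]$, then $V$ becomes automorphic over a totally real field, and
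$L(V,s)$ is defined, is meromorphic on $\C$, and satisfies the expected
functional equation relating $s$ and $4-s$.
\end{theorem}

From here on our concern is $W$.

\section{The two-dimensional pieces}

A character of $A$ has the form $\chi_v(\zeta)=\prod\zeta_i^{v_i}$, where
$v\in\F_5^5$ has $\sum v_i=0$ and is taken modulo $(1,1,1,1,1)$. Let
$e_v=|A|^{-1}\sum_{g\in A}\chi_v(g)^{-1}g$ be the corresponding idempotent.

\begin{lemma}\label{chars}
There are $100$ classes $v\ne0$ with $e_vH_\iota\neq0$. For each of them
$e_vH_\iota$ has dimension $2$, and there is an involution $\tau\in S_5$ with
$\tau v=-v$.
\end{lemma}

\begin{proof}
The smooth complex fibers form a connected family on which $A$ acts, so, as in
\cite{katz}, we may compute dimensions at $t=0$. The middle cohomology of the
Fermat quintic is a sum of lines, one for each character $w$ of $\mu_5^5$ with
$\sum w_i=0$ and no $w_i$ zero \cite[\S7]{dmos}. So $\dim e_vH_\iota$ is the number
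of representatives of $v$ with no zero entry. This is $5-m$, where $m$ is the
number of distinct entries of $v$.

If $m=1$ then $v=0$. If $m=2$, some representative has $k$ entries equal to
$a\ne0$ and the rest zero, with $0<k<5$, and its sum $ka$ is not zero. If $m=4$,
the sum is the repeated value minus the missing one, which again is not zero. So
the classes in question are those with $m=3$. Their multiplicities are $3,1,1$ or
$1,2,2$. Translating the first value to $0$ and using $\sum v_i=0$, we find that
up to order
$$v=(0,0,0,a,-a)\qquad\text{or}\qquad v=(0,a,a,-a,-a),\qquad a\in\{1,2\}.$$
There are $40$ classes of the first kind and $60$ of the second. In both cases
take $\tau$ to exchange the entries $a$ with the entries $-a$.
\end{proof}

Let us call a family of continuous representations
$\rho_\iota:G_F\to\GL_2(\Qbar_l)$ an \emph{elliptic system} if the following hold
for some finite set of primes $S$.
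\begin{enumerate}
\item[(a)] We have $\det\rho_\iota=\eps_l$, and $\rho_\iota$ can be realized over
$\Q_l$ when $l$ splits in $F$.
\item[(b)] For each prime $\fp$ of $F$ not above $S$ there is $a_\fp\in F$ with
$a_\fp^2\le4N\fp$ such that, whenever $\fp\nmid l$, the representation $\rho_\iota$
is unramified at $\fp$ and $\tr\rho_\iota(\Frob_\fp)=\iota(a_\fp)$.
\item[(c)] For $l\notin S$, the representation $\rho_\iota$ is crystalline above
$l$, with Hodge--Tate numbers $\{0,1\}$ at each embedding of $F$.
\end{enumerate}
The Tate modules of an elliptic curve over $F$ are an example. Note that we do
not ask for irreducibility.

\begin{proposition}\label{pieces}
There are elliptic systems $\rho^{(1)},\dots,\rho^{(50)}$ such that, for all
$\iota$,
$$W_\iota\cong\bigoplus_{i=1}^{50}\Ind_{G_F}^{G_\Q}\rho^{(i)}_\iota(-2).$$
\end{proposition}

\begin{proof}
The classes of Lemma \ref{chars} fall into $25$ sets $\{\pm v,\pm2v\}$. For each
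set choose $v$ and $\tau$, and for each choice of sign put
$$e=(e_v+e_{-v})\frac{1\pm\tau}2,\qquad e'=(e_{2v}+e_{-2v})\frac{1\pm\tau}2.$$
These lie in $F[\Gamma]$, because $\zeta+\zeta^{-1}\in F$ for $\zeta\in\mu_5$.
Conjugation by $\tau$ exchanges $e_v$ and $e_{-v}$, so the two factors of $e$ are
commuting idempotents, and $e$ maps $e_vH_\iota$ isomorphically onto $eH_\iota$.
The same goes for $e'$, and $W_\iota$ is the direct sum of the $50$ spaces
$eH_\iota\oplus e'H_\iota$. Now $G_F$ consists of the $\sigma$ with $k=\pm1$ in
\eqref{conj}. So $G_F$ preserves the planes $eH_\iota$ and $e'H_\iota$, and the
rest of $G_\Q$ exchanges them. Their sum is therefore
$\Ind_{G_F}^{G_\Q}eH_\iota$, and it remains to check that
$\rho_\iota=(eH_\iota)(2)$ is an elliptic system.

(a) The cup product is a perfect alternating pairing on $H_\iota$ with values in
$\Qbar_l(-3)$, for which the adjoint of $g\in\Gamma$ is $g^{-1}$. Both factors of
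$e$ are self-adjoint, so $e$ is too, and the pairing stays perfect on $eH_\iota$.
Hence $\det\rho_\iota=\eps_l^{-3}\eps_l^4=\eps_l$. If $l$ splits in $F$, then
$\iota(e)\in\Q_l[\Gamma]$, so $\rho_\iota$ is realized over $\Q_l$.

(b) Let $q=N\fp$ and $\Phi=\Frob_\fp^{-1}$. By good reduction $H_\iota$ is
unramified at $\fp$. For $g\in\Gamma$, the operator $g\Phi$ is induced by the
composite of an automorphism of the reduction with its $q$-power Frobenius. If
this composite has $n_g$ fixed points, the Lefschetz formula gives
$$\tr(g\Phi\mid H_\iota)=1+q+q^2+q^3-n_g.$$
So $b=\iota^{-1}\tr(e\Phi\mid H_\iota)$ lies in $F$ and is independent of $\iota$,
and $|b|\le2q^{3/2}$ by \cite{weil}. The eigenvalues $\alpha,\beta$ of $\Phi$ on
$eH_\iota$ have product $q^3$, so those of $\rho_\iota(\Frob_\fp)$ are
$q^2/\alpha=\beta/q$ and $q^2/\beta=\alpha/q$. We may take $a_\fp=b/q$.

(c) We use the comparison theorem of \cite{faltings}. It shows that $H_\iota$ is
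crystalline for $l\notin S$, and hence so is $\rho_\iota$. The line $H^{3,0}(Y_t)$
is spanned by the residue of
$$f^{-1}\sum_i(-1)^iX_i\,dX_1\wedge\dots\wedge\widehat{dX_i}\wedge\dots\wedge dX_5,$$
which is fixed by $A$. So $A$ also fixes the dual line $H^{0,3}(Y_t)$. As the
comparison is $A$-equivariant over $\Q_l(\mu_5)$, only $H^{2,1}$ and $H^{1,2}$
contribute to $W_\iota$, and every Hodge--Tate number of $W_\iota(2)$ is $0$ or
$1$. By (a), the two numbers of $\rho_\iota$ at any embedding add up to $1$. They
are therefore $0$ and $1$.
\end{proof}

\section{Continuing the $L$ functions}

We begin with the lemma which replaces the study of monodromy. For $l$ split in
$F$, write $\rb_\iota:G_F\to\GL_2(\F_l)$ for the reduction of a stable
$\Z_l$-lattice in $\rho_\iota$.

\begin{lemma}\label{prime}
Let $\rho$ be an elliptic system. For infinitely many primes $l$ split in $F$,
there is an $\iota$ such that $\rb_\iota|_{G_{F(\mu_l)}}$ is absolutely
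irreducible.
\end{lemma}

\begin{proof}
Take any one member of the system. Its trace is $2$ at the identity, so it has no
zero on some open normal subgroup of $G_F$. Choose a large prime $p$ which splits
completely in the fixed field of this subgroup, and a prime $\fp\mid p$ of $F$.
Then $N\fp=p$ and $a:=a_\fp\neq0$.

Since $p\ne5$, it is not a square in $F$. Hence $d=a^2-4p$ is nonzero, so it is
negative by (b), and it is not a square in $F$ either. A group is never the union
of two proper subgroups, so some element of $G_F$ negates both $\sqrt p$ and
$\sqrt d$. By Chebotarev's theorem there are infinitely many primes $\lambda$ of
$F$, lying over odd split primes $l$, such that
\begin{center}
$a$, $p$ and $d$ are units at $\lambda$, and $p$ and $d$ are nonsquares modulo
$\lambda$.
\end{center}
Take $\iota$ inducing such a $\lambda$, and put $\rb=\rb_\iota$.

The characteristic polynomial $X^2-aX+p$ of $\rb(\Frob_\fp)$ has discriminant
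$d$, so $\rb$ has no stable line over $\F_l$. A stable line over
$\overline{\F}_l$ would be an eigenline of complex conjugation. This has
eigenvalues $1$ and $-1$ by (a), so the line would be defined over $\F_l$. Thus
$\rb$ is absolutely irreducible.

Now extend scalars to $\overline{\F}_l$, and suppose that $\rb$ is reducible on
the normal subgroup $U=G_{F(\mu_l)}$. The restriction is semisimple by Clifford's
theorem, so $\dim\End_U(\rb)\ge2$. The group $G_F/U=\F_l^\times$ acts
diagonalizably on $\End_U(\rb)$ and fixes only the scalars, so it has an
eigenvector with a character $\chi\neq1$. By Schur's lemma this eigenvector is an
isomorphism $\rb\otimes\chi\cong\rb$. Taking determinants, we see that $\chi$ is
the quadratic character of $\F_l^\times$, so
$\chi(\Frob_\fp)=\left(\frac pl\right)=-1$. Taking traces at $\Frob_\fp$ gives
$a\equiv-a\pmod\lambda$, a contradiction.
\end{proof}

Next we state the results to be quoted. Let $K$ be totally real. A cuspidal
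Hilbert eigenform $\pi$ of parallel weight two over $K$ has irreducible
representations $r_\iota(\pi)$ of $G_K$ attached to it. They are compatible with
the local Langlands correspondence at all primes not above $l$, by work of
Carayol, Wiles, Taylor and Blasius--Rogawski (see \cite{skinner}). We normalize
them like Tate modules, and take $\pi$ unitary, so that
$L(r(\pi)(-2),s)=L(\pi,s-\frac32)$. The $r_\iota(\pi)$ and their reductions are
called \emph{modular}.

\begin{description}
\item[Lifting] Let $l\ge7$, and let $r:G_K\to\GL_2(\Q_l)$ be continuous and
unramified almost everywhere, with determinant $\eps_l$. Suppose that $r$ is
potentially semistable above $l$, with Hodge--Tate numbers $\{0,1\}$ at each
embedding. If $\bar r$ is modular and $\bar r|_{G_{K(\mu_l)}}$ is absolutely
irreducible, then $r$ is modular. This is the theorem of Kisin \cite{kisin}, in
the extended form \cite[Th\'eor\`eme 3.2.2]{bd}; see also
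\cite[Theorem 2.4]{mpv}.

\item[Descent] Let $K'/K$ be a solvable Galois extension of totally real fields.
If a continuous $r:G_K\to\GL_2(\Qbar_l)$ is irreducible and modular on $G_{K'}$,
then $r$ is modular. This follows from cyclic base change \cite{langlands}; see
\cite[\S1]{blght}.

\item[Totally real points] Let $X/K$ be a smooth, geometrically connected variety
with a point over each real completion of $K$, and let $L/K$ be a finite Galois
extension. Then $X$ has a point over a totally real finite Galois extension of $K$
which is linearly disjoint from $L$. This is due to Moret-Bailly \cite{mb}; see
\cite[Proposition 2.1]{hsbt}.
\end{description}

\begin{proposition}\label{potmod}
An elliptic system $\rho$ becomes modular over a totally real Galois extension of
$F$. The function $L(\rho(-2),s)$ is defined and is meromorphic on $\C$, and
$\Lambda(s)=\Gamma_\C(s-1)^2L(\rho(-2),s)$ satisfies the expected functional
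equation $\Lambda(s)=\varepsilon(s)\Lambda(4-s)$.
\end{proposition}

\begin{proof}
\emph{Step 1: two primes.} Let $E_0$ be the curve $y^2=x^3-x$. It has complex
multiplication, so it is modular over every totally real field by automorphic
induction \cite[\S12]{jl}. Apply Lemma \ref{prime} to $\rho$ and to the Tate
modules of $E_0$. We get distinct primes $l,l'\ge7$ with $l\notin S$, and an
$\iota$, such that $\rb=\rb_\iota$ is absolutely irreducible on $G_{F(\mu_l)}$ and
$E_0[l']$ is absolutely irreducible on $G_{F(\mu_{l'})}$.

Put $N=ll'$ and $T=\rb\times E_0[l']$. This is a free $\Z/N\Z$-module of rank two
with an action of $G_F$, and by (a) we may fix an equivariant isomorphism
$\bigwedge^2T\cong\mu_N$. Let $L\supset F(\mu_N)$ be the extension of $F$ cut out
by $T$.

\emph{Step 2: an elliptic curve.} Let $X/F$ be the moduli space of elliptic curves
$E$ with an isomorphism $T\cong E[N]$ carrying our pairing to the Weil pairing.
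Over $\C$ it is the quotient of the upper half plane by the principal congruence
subgroup of level $N$, so it is smooth and geometrically connected.

The curve $E_0$ gives a point of $X$ at each real place of $F$. Indeed, since $N$
is odd and complex conjugation has determinant $-1$, both $T$ and $E_0[N]$ have
bases in which it acts as $\mathrm{diag}(1,-1)$. We match these bases, and rescale
one basis vector by a unit to match the pairings. By Moret-Bailly's theorem there
are a totally real Galois extension $F'/F$, linearly disjoint from $L$, and an
elliptic curve $E/F'$ with
$$E[l']\cong E_0[l']|_{G_{F'}},\qquad E[l]\cong\rb|_{G_{F'}}.$$

\emph{Step 3: lifting twice.} As $G_{F'}$ surjects onto $\Gal(L/F)$, the two
irreducibility statements of Step 1 hold with $F'$ in place of $F$. The first
isomorphism shows that $E[l']$ is modular, so $E$ is modular by the lifting
theorem at $l'$. The second then shows that $\rb|_{G_{F'}}$ is modular, so
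$\rho_\iota|_{G_{F'}}$ is modular by (a), (c) and the lifting theorem at $l$.

\emph{Step 4: the $L$ function.} By Brauer's theorem, the trivial representation
of $\Gal(F'/F)$ equals $\sum_jn_j\Ind\chi_j$, where $n_j\in\Z$ and $\chi_j$ is a
one-dimensional character of a solvable subgroup $\Gal(F'/F_j)$. By descent,
$\rho_\iota|_{G_{F_j}}\cong r_\iota(\pi_j)$ for some eigenform $\pi_j$ over $F_j$.
This then holds for every $\iota$, since Frobenius traces agree by (b) and the
right side is irreducible. In the same way, every member of the system is modular
over $F'$. Tensoring Brauer's relation with $\rho_\iota$, and viewing $\chi_j$ as
a Hecke character, we obtain
$$\rho_\iota=\sum_jn_j\Ind_{G_{F_j}}^{G_F}r_\iota(\pi_j\otimes\chi_j).$$
This is an actual isomorphism once the terms with $n_j<0$ are moved to the left.
At a prime not above $l$, the Frobenius-semisimple Weil--Deligne representation of
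each induced term is independent of $\iota$, by local-global compatibility. Direct
summands can be cancelled by the Krull--Schmidt theorem, so the same is true of
$\rho_\iota$. Thus $L(\rho(-2),s)$ is defined, and
$$\Lambda(s)=\prod_j\Lambda(\pi_j\otimes\chi_j,s-\tfrac32)^{n_j}.$$
Here the archimedean factors agree because each real place of $F_j$ contributes
$\Gamma_\C(s-1)$, and $\sum_jn_j[F_j:\Q]=2$. Each factor is entire and has a
functional equation \cite[\S11]{jl}, so $\Lambda$ is meromorphic. Dualizing
Brauer's relation gives the same product formula with $\chi_j^{-1}$ in place of
$\chi_j$. Also $\pi_j$ is self-dual, as its central character is trivial by (a).
So the functional equations multiply to give
$\Lambda(s)=\varepsilon(s)\Lambda(4-s)$, with
$\varepsilon(s)=\prod_j\varepsilon(\pi_j\otimes\chi_j,s-\frac32)^{n_j}$.
\end{proof}

It remains to assemble the pieces. The next two statements contain Theorem 7 and
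Corollary 8 of \cite{bl}, since $\Z[1/5]\subset\Z[1/10]$.

\begin{theorem}\label{main}
Let $t\in\Q-\Z[1/5]$. As a representation of $G_\Q$, the middle cohomology $H$ of
$Y_t$ is the sum of the potentially automorphic representation $V$ and of $50$
representations induced from potentially automorphic two-dimensional
representations of $G_F$. The function $L(H,s)$ is defined, is meromorphic on
$\C$, and satisfies the expected functional equation relating $s$ and $4-s$. For
the summand $W$, these conclusions hold for every rational $t\ne1$.
\end{theorem}

\begin{proof}
Induction commutes with the formation of Weil--Deligne representations, and
preserves $L$ functions and global epsilon factors. So Propositions \ref{pieces}
and \ref{potmod} give the assertions about $W$, with
$$L(W,s)=\prod_{i=1}^{50}L(\rho^{(i)}(-2),s).$$
Since $H=V\oplus W$, Theorem \ref{invariant} gives the rest.
\end{proof}

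\begin{corollary}
For $t\in\Q-\Z[1/5]$, the function $\zeta(Y_t,s)$ is meromorphic on $\C$ and
satisfies the expected functional equation relating $s$ and $4-s$.
\end{corollary}

\begin{proof}
Combine \eqref{zeta} with Theorem \ref{main} and the continuation and functional
equation of the Riemann zeta function.
\end{proof}

\section{Concluding remarks}

\subsection{The eigenspaces over $\Q(\mu_5)$}
In \cite[Proposition 5]{bl} the spaces $e_vH_\iota$ are treated one at a time, as
representations of $G_{\Q(\mu_5)}$. We recover this too, for all $t\ne1$. The map
$e$ identifies $e_vH_\iota$ with the restriction of $\rho_\iota(-2)$, so its $L$
function is defined and equals $L(\rho(-2),s)L((\rho\otimes\eta)(-2),s)$, where
$\eta$ is the quadratic character of $\Q(\mu_5)/F$. Proposition \ref{potmod}
applies to both factors, since $\rho\otimes\eta$ is again an elliptic system.

To pass from $\Q(\mu_5)$ to $\Q$, the proof in \cite{bl} makes all the pieces,
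including $V$, automorphic over one field. Proposition \ref{pieces} makes this
unnecessary, and we have not arranged it. One field serving for all fifty systems
is obtained by using the product of their curves $X$ in Step 2.

\subsection{Other values of $t$}
The restriction on $t$ comes only from Theorem \ref{invariant}. The system $V$ is
pure, regular and symplectic for every $t\neq1$, so the restriction disappears if
one is willing to quote \cite[Theorem A and Corollary 2.2]{pt} for this one
summand. We have no simplification to offer in rank four.

\subsection{Modularity over $F$}
One expects the systems $\rho^{(i)}$ to be modular over $F$ itself, which would
make $L(W,s)$ entire. They are hypergeometric in nature \cite{katz}, and Mocanu,
Pacetti and Villagra Torcomian \cite{mpv} have recently proved modularity for many
hypergeometric motives of rank two, using chains of congruences and an analysis
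of local types. Our argument gives no control of the field $F'$, and says nothing
about this stronger question.

\end{document}
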